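\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CSP}{\mathsf{CSP}}
\newcommand{\Index}{\mathsf{INDEX}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\cdeg}{\deg_{\Z}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\ans}{ans}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\spn}{span}

\title{A Short Proof of the Characterization of Streaming\\
Decidability of Boolean CSPs Under Deletions}
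\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Bandekar, Sharma, and
Velusamy: for a nontrivial Boolean constraint language of integer capturing
degree $d$, deciding satisfiability in one pass over a strict-turnstile stream
takes $n^d$ bits, up to polylogarithmic factors, and so does exact
sparsification.

The original lower bound concerns linear sketches and reaches general
algorithms through the simulation theorem of Jiang, Liu, and Yu [FOCS 2026].
We reduce from INDEX to the streaming problem directly. One telescoping sum of
entropies and Pinsker's inequality take the place of the simulation theorem.

The original upper bound builds a spectral sparsifier. Our algorithm only
collects constraints and projects away their span. A second-moment computation,
which needs just pairwise independence, shows that each round shrinks a
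Frobenius norm by a constant factor in expectation. The algorithm uses
$O_k(n^d\log^4 n)$ bits and keeps $O_k(n^d)$ constraints.
\end{abstract}

\section{Introduction}

A Boolean \emph{constraint language} $\Gamma$ is a set of relations
$R\subseteq\{0,1\}^k$. The problem $\CSP(\Gamma)$ asks whether a given multiset
of constraints $R(x_{i_1},\ldots,x_{i_k})$, with $R\in\Gamma$, on $n$ variables
has a common solution. We study the memory needed when the instance arrives as
a stream that can be read only once.

\paragraph{Insertion-only streams.}
Without deletions, Sharma and Velusamy~\cite{SV26} showed that the answer for
Boolean languages is the non-redundancy of $\Gamma$, up to a logarithmic
factor. Brakensiek, Putterman, Sharma, and Velusamy~\cite{BPSV26} treated all
finite domains.

\paragraph{Turnstile streams.}
A \emph{strict-turnstile} stream may also delete constraints that are present.
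Bandekar, Sharma, and Velusamy~\cite{BSV26} found that a different parameter
takes over. Let $\cdeg(R)$, the \emph{integer capturing degree}, be the least
degree of an integer polynomial whose zero set in $\{0,1\}^k$ is $R$, and let
$d=\cdeg(\Gamma)=\max_{R\in\Gamma}\cdeg(R)$. They proved that the space
complexity is $\widetilde\Theta(n^d)$.

Their proof, the only one we know of, has a heavy component on each side. The
lower bound invokes the theorem of~\cite{JLY26} that turnstile algorithms on
polynomial-length streams can be simulated by linear sketches. The upper bound
adapts dynamic spectral sparsification~\cite{KLMMS17,CKL22}, with a chain of
regularizers, estimation and repeated correction of row weights, an iterative
linear solver, and matrix concentration under limited independence. The
statement itself mentions neither sketches nor spectra, so we ask:
\begin{quote}
\emph{Can the characterization be proved without a streaming-to-sketching
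theorem and without spectral sparsification?}
\end{quote}

\subsection{Our results}

We prove the whole main theorem of~\cite{BSV26} without either tool. Call
$\Gamma$ \emph{constant-satisfiable} if all its relations contain $0^k$ or all
contain $1^k$. An \emph{exact sparsifier} of an instance is a subset of its
constraints with the same solutions.

\begin{theorem}[Main result; Theorems~\ref{thm:lower} and~\ref{thm:upper}]
\label{thm:main}
Let $\Gamma$ be a nonempty set of nonempty proper relations in $\{0,1\}^k$, and
let $d=\cdeg(\Gamma)$. Consider randomized one-pass strict-turnstile algorithms
with error at most $1/3$.
\begin{enumerate}[label=(\roman*)]
\item On streams of polynomial length, $O_k(n^d\log^4n)$ bits suffice to decide
$\CSP(\Gamma)$ and to output an exact sparsifier with $O_k(n^d)$ constraints.
\item If $\Gamma$ is not constant-satisfiable, deciding $\CSP(\Gamma)$ on
streams of length at most $n^{2k+1}$ requires $\Omega_k(n^d)$ bits.
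\item Whether or not $\Gamma$ is constant-satisfiable, outputting an exact
sparsifier on such streams requires $\Omega_k(n^d)$ bits.
\end{enumerate}
\end{theorem}

In~\cite{BSV26} the two exponents $4$ and $2k+1$ are unspecified constants, and
the bound on the size of the sparsifier has an extra polylogarithmic factor.
Our proof uses only textbook facts, such as Pinsker's and Hoeffding's
inequalities, polynomial hashing, and the lower bound for $\Index$. It does not
recover the spectral approximation of~\cite{BSV26} or the general simulation
of~\cite{JLY26}; Theorem~\ref{thm:main} needs neither.

\subsection{Related work}

The algebraic outline of the proof is due to~\cite{BSV26}. This includes the
use of integrality to make an approximate guarantee exact, selection
polynomials and their duality with capturing polynomials, and the encoding of
$\Index$ by slices of a $k$-dimensional array. Lemma~\ref{lem:selection} is one
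direction of their duality, and Lemma~\ref{lem:pin} is a Boolean form of the
pinning lemma of~\cite{BPSV26}. We prove both in a few lines. The capturing
degree is the nondeterministic degree~\cite{Wol03} of the complement of $R$,
and polynomial representations were used earlier for offline
sparsification~\cite{JP19}. Our contributions are the direct reduction of
Section~\ref{sec:lower} and the algorithm and analysis of
Section~\ref{sec:recovery}.

General simulations of turnstile algorithms by sketches appear
in~\cite{LNW14,AHLW16,HLY19,JLY26}, and Kallaugher and Price~\cite{KP20} show
their limits. In particular, Hosseini, Lovett, and Yaroslavtsev~\cite{HLY19}
already exploit a long sequence of random updates, which they analyze with
Chang's lemma. The principle behind our Lemma~\ref{lem:prefix}, that a random
walk with a small entropy increment is nearly shift invariant, goes back to
Kaimanovich and Vershik~\cite{KV83}. We apply it conditionally on the memory of
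the algorithm. The conclusion resembles the almost-periodicity of Croot and
Sisask~\cite{CS10}.

Our algorithm spends a fresh sketch in each decoding round, as Ahn, Guha, and
McGregor~\cite{AGM12} do for connectivity. From~\cite{KLMMS17} it takes the
idea of testing each row with its own query vector on nested subsamples. The
test is a one-bucket CountSketch~\cite{AMS99,CCF04}, analyzed by the fourth
moment method~\cite{Ber97}. Repeatedly sampling rows and projecting them away
is adaptive sampling~\cite{DRVW06}. Mahabadi, Razenshteyn, Woodruff, and
Zhou~\cite{MRWZ20} implement it in turnstile streams by projecting sketches
after the pass. Steinerberger~\cite{Ste24} tracks the same Frobenius potential
as we do, for one random pivot at a time. Our variance computation is of the
kind used for approximate matrix multiplication~\cite{DKM06}.

\subsection{Organization}

Section~\ref{sec:overview} illustrates both arguments on $4$-XOR and is not
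needed for the proofs. Section~\ref{sec:prelims} fixes notation and proves the
two Boolean lemmas. The lower bound is in Section~\ref{sec:lower} and the upper
bound is in Section~\ref{sec:upper}. Section~\ref{sec:domains} comments on
larger domains.

\section{Technical Overview}
\label{sec:overview}

Let $R$ be odd parity on four bits. Writing $|z|$ for Hamming weight, $R$ is
the zero set of $(|z|-1)(|z|-3)$, and $d=2$.

\subsection{Upper Bound}

Each constraint is a quadratic equation, hence an integer coefficient vector
$b_i$ of dimension $D=O(n^2)$. By integrality, it is enough to find constraints
of the instance whose span passes within distance $1/\sqrt D$ of every other
one. No weights are needed.

Let $P$ project away the vectors found so far, let $f_i$ be the multiplicity of
constraint $i$, and put $a_i=f_iPb_i$ and $M=\sum_ia_ia_i^\top$. Suppose we
store a randomly signed sum of the vectors $f_jb_j$ over a random sample. Its
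inner product with $Pb_i$ reveals a sampled constraint $i$ when the sampling
rate is below roughly
\[
 p_i=\|a_i\|^4\Big/\sum_j\ip{a_i}{a_j}^2 .
\]
Trying all dyadic rates therefore finds each $i$ with probability about $p_i$.
If we estimate $M$ by sampling its terms with these probabilities, the variance
in Frobenius norm is about $\sum_i\|a_i\|^4/p_i=\|M\|_F^2$. So a multiple of the
estimate accounts for a constant fraction of $\|M\|_F^2$. Projecting away the
newly found vectors annihilates the estimate and removes that fraction. After
$O(\log n)$ rounds we are done.

\subsection{Lower Bound}

As in~\cite{BSV26}, Alice has a bit $X_t$ for each of $\Theta(n^4)$ constraints
$C_t$, where $t=(t_1,\ldots,t_4)$, and Bob wants $X_j$. A \emph{slice} of $X$
is obtained by fixing one or two coordinates of $t$, so there are $O(n^2)$
slices. Up to a vector that Bob knows, a linear combination of the ten slices
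through $j$ is an instance that is satisfiable exactly when $X_j=0$. If the
algorithm were a linear sketch, Alice could send the sketches of all slices and
Bob could combine them.

For a general algorithm, we first insert a long sequence of random slices. Let
$W$ be their sum. The entropy of $W$ given the memory is only $O(n^4\log n)$,
so at some moment one more slice hardly increases it. At that moment, if two
typical slices lead to the same memory state, then shifting $W$ by their
difference hardly changes its conditional distribution. Shifts with this
property can be added a bounded number of times, which is all the linearity
Bob needs. Alice sends the state reached by each slice. Bob makes up an array
$X'$ consistent with these states, deletes $W$, and inserts the instance built
from $X'$. The algorithm cannot tell that he did not use $X$.

\section{Preliminaries}
\label{sec:prelims}

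\subsection{Relations, instances, and streams}

Throughout, $\Gamma$ and $d$ are as in Theorem~\ref{thm:main}. Then
$1\le d\le k$: no constant polynomial captures a nonempty proper relation, and
every function on $\{0,1\}^k$ has degree at most $k$. There are finitely many
languages for each $k$, so constants depending on $\Gamma$ can be written
$O_k(1)$.\footnote{Equal arities only simplify the notation. With arities at
most $k$, the array in Section~\ref{sec:lower} has one dimension for each
coordinate of the relation chosen there, and nothing else changes.}

Let $\U$ be the set of all $m=|\Gamma|n^k$ constraints on $n$ variables. As
in~\cite{BSV26}, a variable may occur more than once in a constraint;
Remark~\ref{rem:distinct} shows that this is inessential. An instance is a
vector $f\in\Z_{\ge0}^{\U}$ of multiplicities. Its solutions are the
assignments satisfying every \emph{active} constraint, meaning every $C$ with
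$f_C>0$. A strict-turnstile stream starts at $f=0$ and changes one coordinate
by $\pm1$ at each step, keeping $f\ge0$. Our upper bound counts all memory,
including random seeds and decoding workspace. Our lower bound holds even if
randomness is free.

\subsection{Pinning}

\begin{lemma}[Pinning]
\label{lem:pin}
Suppose $\Gamma$ is not constant-satisfiable, and let $\alpha$ be an assignment
taking both values. If $\beta$ satisfies every constraint in $\U$ that $\alpha$
satisfies, then $\beta$ satisfies no other constraint in $\U$.
\end{lemma}
\begin{proof}
Take any variables $u,v$ with $\alpha(u)=0$ and $\alpha(v)=1$. The constraints
on $u,v$ alone show that the map $g$ with $g(0)=\beta(u)$ and $g(1)=\beta(v)$,
applied coordinatewise, sends each $R\in\Gamma$ into itself. The relations are
nonempty and $\Gamma$ is not constant-satisfiable, so $g$ is not constant. Thus
$\beta(u)\ne\beta(v)$ for all such $u,v$, and hence $\beta=g\circ\alpha$. Being
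a bijection, $g$ maps each $R$ onto itself, so $\alpha$ and $\beta$ satisfy the
same constraints.
\end{proof}

\subsection{Capturing and selection polynomials}

Let $\A$ be the family of sets $A\subseteq[k]$ with $|A|\le k-d$.

\begin{lemma}[Selection]
\label{lem:selection}
If $R\in\Gamma$ has $\cdeg(R)=d$, there are a tuple $z^*\notin R$ and integers
$c_A$ such that
\[
 q(z)=\sum_{A\in\A}c_A\prod_{a\in A}\one[z_a=z^*_a]
\]
is positive at $z^*$ and zero at all other tuples outside $R$.
\end{lemma}
\begin{proof}
The characters $\chi_A(z)=\prod_{a\in A}(1-2z_a)$, for $A\subseteq[k]$, form an
orthogonal basis of the functions $\{0,1\}^k\to\mathbb Q$. Let
$\bar R=\{0,1\}^k\setminus R$, and let $V\subseteq\mathbb Q^{\bar R}$ be spanned
by the restrictions of the $\chi_A$ with $A\in\A$. If $V$ contains the unit
vector at some $z^*$, we obtain $q$ by substituting
$1-2z_a=\pm(1-2\cdot\one[z_a=z_a^*])$ and clearing denominators.

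Otherwise $V^\perp$ lies in no coordinate hyperplane. Since $\mathbb Q$ is
infinite, some $p\in V^\perp$ has no zero coordinate. Extend $p$ by zero on
$R$. Then $p$ is a combination of characters $\chi_A$ with $|A|>k-d$. As
$\chi_A\chi_{[k]}=\chi_{[k]\setminus A}$, the function $p\chi_{[k]}$ has degree
less than $d$. Its zero set is $R$, so clearing denominators contradicts
$\cdeg(R)=d$.
\end{proof}

\subsection{Information theory and linear algebra}

Entropy $H$ and relative entropy $\mathrm{KL}$ are in nats. For a distribution
$\pi$ on $\Z^{\U}$, we write $\pi+y$ for its translate by $y$. Pinsker's
inequality~\cite{CT06} states that
$\tv(\pi,\nu)\le\sqrt{\mathrm{KL}(\pi\|\nu)/2}$, where $\tv$ is total variation
distance.

In $\Index$, Alice has a uniform string $X$ of $\ell$ bits and Bob has an
independent uniform position $j$. If, using public coins and one message from
Alice, Bob outputs $X_j$ with probability at least $3/5$, then the message has
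$\Omega(\ell)$ bits. This follows from Fano's inequality; see
also~\cite{KNR99}.

For vectors, $\|\cdot\|$ is the Euclidean norm. For matrices,
$\ip{\cdot}{\cdot}$ and $\|\cdot\|_F$ are the Frobenius inner product and norm.
We use $\ip{aa^\top}{bb^\top}=\ip ab^2$, and $\|PMP\|_F\le\|M\|_F$ for an
orthogonal projection $P$.

\section{Lower bound}
\label{sec:lower}

\begin{theorem}[Main lower bound]
\label{thm:lower}
Suppose that a randomized one-pass algorithm uses $s$ bits and, on each
strict-turnstile stream of length at most $n^{2k+1}$, with probability at least
$2/3$,
\begin{enumerate}[label=(\alph*)]
\item decides $\CSP(\Gamma)$, where $\Gamma$ is not constant-satisfiable, or
\item outputs an exact sparsifier.
\end{enumerate}
Then $s=\Omega_k(n^d)$ for all sufficiently large $n$.
\end{theorem}

Fix such an algorithm and let $\omega$ denote all its coins. A
\emph{configuration} consists of the memory contents and the number of updates
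read so far, and has $s+O_k(\log n)$ bits. Given $\omega$, the algorithm is a
deterministic machine on configurations. There are finitely many such machines,
so we may assume that $\omega$ takes finitely many values.

To \emph{feed} a vector $v\in\Z^{\U}$ is to go through $\U$ in a fixed order,
making $v_C$ insertions or $-v_C$ deletions of each $C$. Let
$\run_\omega(\sigma,v)$ be the configuration reached from $\sigma$ in this way.
If the current instance is $W$ and $f\ge0$, then feeding $f-W$ is legal, because
each coordinate moves monotonically from $W_C$ to $f_C$.

Put $T=\lceil n^{k+1/2}\rceil$ and
$\varepsilon=\sqrt{m\ln(T+1)/(2T)}=o(1)$. The following lemma replaces the
simulation by linear sketches.

\begin{lemma}[Random prefix]
\label{lem:prefix}
For every random vector $Y\in\{0,1\}^{\U}$ there is an integer $0\le r<T$ with
the following property. Start the algorithm and feed it $r$ copies of $Y$,
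independent of each other and of $\omega$. Let $W$ be their sum and $\sigma$
the resulting configuration. Put $Z=(\omega,\sigma)$, and let $\pi_Z$ be the
conditional distribution of $W$ given $Z$. Then there are distributions
$\nu_{\omega,\tau}$, indexed by coins and configurations, such that
\[
 \err(Z,y):=\tv\bigl(\pi_Z+y,\ \nu_{\omega,\run_\omega(\sigma,y)}\bigr)
\]
satisfies $\E\err(Z,Y)\le\varepsilon$ when $Y$ is drawn independently of $Z$.
\end{lemma}
\begin{proof}
Feed independent copies $Y_1,\ldots,Y_T$. Let $W_r=Y_1+\cdots+Y_r$, let
$\sigma_r$ be the configuration after $r$ copies, and put
$\eta_r=H(W_r\mid\omega,\sigma_r)$. Then $\eta_0=0$, and
$\eta_T\le m\ln(T+1)$ because $W_T\in\{0,\ldots,T\}^{\U}$. Choose $r<T$ with
$\eta_{r+1}-\eta_r\le m\ln(T+1)/T=2\varepsilon^2$, and write
$Z=(\omega,\sigma_r)$.

The vector $Y_{r+1}$ is independent of $(Z,W_r)$. Hence, given $(Z,Y_{r+1})$,
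the distribution of $W_{r+1}$ is $\pi_Z+Y_{r+1}$, and
$H(W_{r+1}\mid Z,Y_{r+1})=\eta_r$. Let $\nu_{\omega,\tau}$ be the distribution
of $W_{r+1}$ given $\omega$ and $\sigma_{r+1}=\tau$. Since
$(\omega,\sigma_{r+1})$ is a function of $(Z,Y_{r+1})$,
\[
 \E\,\mathrm{KL}\bigl(\pi_Z+Y_{r+1}\,\big\|\,\nu_{\omega,\sigma_{r+1}}\bigr)
 =H(W_{r+1}\mid\omega,\sigma_{r+1})-H(W_{r+1}\mid Z,Y_{r+1})
 =\eta_{r+1}-\eta_r\le2\varepsilon^2 .
\]
Pinsker's and Jensen's inequalities finish the proof.
\end{proof}

\subsection{$\Index$ to streaming reduction}

Choose $R\in\Gamma$ with $\cdeg(R)=d$, take $z^*$, $c_A$, and $q$ from
Lemma~\ref{lem:selection}, and put $F=1+\sum_A|c_A|$. Let
$N=\lfloor n/k\rfloor\ge2$. Alice has $X\in\{0,1\}^{[N]^k}$ and Bob has
$j\in[N]^k$, both uniform.

\subsubsection{Reduction}

\paragraph{The instances.}
Name $kN$ of the variables $x_{a,u}$, for $a\in[k]$ and $u\in[N]$. For
$t\in[N]^k$, let $C_t=R(x_{1,t_1},\ldots,x_{k,t_k})$. The assignment $\alpha_j$
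gives $x_{a,u}$ the value $z^*_a$ if $u=j_a$, and $1-z^*_a$ otherwise. It is
zero on any remaining variables.

For $A\in\A$, the \emph{slice} $X^{A,j}\in\{0,1\}^{\U}$ has entry $X_t$ at each
$C_t$ with $t|_A=j|_A$, and is zero elsewhere. It depends on $j$ only through
$j|_A$, so $X$ has at most $2^kN^{k-d}$ slices. Let $g_j\in\{0,1\}^{\U}$ be the
indicator of the constraints that $\alpha_j$ satisfies, and define
\begin{equation}
\label{eq:instance}
 f(X,j)=F\cdot g_j+\sum_{A\in\A}c_AX^{A,j}.
\end{equation}

\paragraph{The public prefix.}
Let $Y$ be the slice given by an independent, uniform choice of an array, an
index, and a set in $\A$. Apply Lemma~\ref{lem:prefix} to $Y$. The players
generate $\omega$ and the $r$ copies of $Y$ from public coins, so both know $W$
and $Z=(\omega,\sigma)$.

\paragraph{Alice.}
For each slice $y$ of $X$, she sends $\run_\omega(\sigma,y)$. Every one of
these runs starts from the same configuration $\sigma$.

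\paragraph{Bob.}
He draws $X'$ uniformly from the arrays that, with the same $Z$, would produce
the message he received. He outputs $\ans(Z,j,f(X',j)-W)$, where $\ans(Z,j,v)$
is defined by feeding $v$ from $\sigma$ and ending the stream. In case (a),
$\ans=1$ if the algorithm reports ``unsatisfiable.'' In case (b), $\ans=1$ if
$\alpha_j$ violates one of the returned constraints. Otherwise $\ans=0$.

\subsubsection{Correctness}

The first claim says that Bob would succeed if he could use $X$. The second
says that $X'$ does almost as well.

\begin{claim}
\label{clm:ideal}
The vector $f(X,j)$ is always nonnegative, and
$\Pr[\ans(Z,j,f(X,j)-W)=X_j]\ge2/3$.
\end{claim}
\begin{proof}
Let $z(t)$ be the tuple that $\alpha_j$ assigns to $C_t$. It agrees with $z^*$
exactly in the coordinates where $t$ agrees with $j$. So the sum
in~\eqref{eq:instance} equals $X_t\,q(z(t))$ at $C_t$ and is zero at all other
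constraints. Its entries are smaller than $F$ in absolute value. Thus every
constraint satisfied by $\alpha_j$ has multiplicity between $1$ and $2F$. Among
the constraints violated by $\alpha_j$, Lemma~\ref{lem:selection} gives $C_j$
multiplicity $X_j\,q(z^*)$ and all others multiplicity zero.

It follows that $f(X,j)\ge0$, and that $\alpha_j$ is a solution exactly when
$X_j=0$. In case (a), if $X_j=1$, Lemma~\ref{lem:pin} shows that there is no
solution at all. In both cases, then, a correct output on $f(X,j)$ gives
$\ans=X_j$. The prefix followed by $f(X,j)-W$ is a strict-turnstile stream with
final instance $f(X,j)$. It is independent of $\omega$, and its length is at
most $2Tm+2Fm\le n^{2k+1}$ for large $n$. So the algorithm is correct on it
with probability at least $2/3$.
\end{proof}

\begin{claim}
\label{clm:swap}
Bob outputs $X_j$ with probability at least $2/3-2^{k+1}F\varepsilon$.
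\end{claim}
\begin{proof}
Condition on $(Z,X,X',j)$. The distribution of $W$ is still $\pi_Z$, because
$(X,j)$ is independent of $(Z,W)$ and $X'$ was drawn using only $Z$ and $X$.
Put $\Delta(h)=\tv(\pi_Z,\pi_Z+h)$. Total variation is a translation-invariant
metric, so $\Delta(-h)=\Delta(h)$ and $\Delta(h+h')\le\Delta(h)+\Delta(h')$.
The distance between the conditional distributions of $f(X,j)-W$ and
$f(X',j)-W$ is therefore
\[
 \Delta\bigl(f(X,j)-f(X',j)\bigr)
 \le\sum_{A\in\A}|c_A|\,\Delta\bigl(X^{A,j}-X'^{A,j}\bigr)
 \le\sum_{A\in\A}|c_A|\bigl(\err(Z,X^{A,j})+\err(Z,X'^{A,j})\bigr).
\]
The last step holds because $X^{A,j}$ and $X'^{A,j}$ lead from $\sigma$ to the
same configuration $\tau$, so both translates of $\pi_Z$ are compared with the
same $\nu_{\omega,\tau}$.

Now average. The triples $(Z,X,j)$ and $(Z,X',j)$ have the same distribution.
Each $A\in\A$ is chosen with probability at least $2^{-k}$ in the definition of
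$Y$, so each $\err$ term has expectation at most $2^k\varepsilon$. Replacing
$f(X,j)-W$ by $f(X',j)-W$ thus changes the probability in
Claim~\ref{clm:ideal} by at most $2^{k+1}F\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For large $n$, Bob succeeds with probability at least $3/5$. The bound for
$\Index$ gives $2^kN^{k-d}\bigl(s+O_k(\log n)\bigr)=\Omega(N^k)$. Since
$d\ge1$, we conclude that $s=\Omega_k(n^d)$.
\end{proof}

\begin{remark}
\label{rem:distinct}
The theorem remains true if $\U$ contains only constraints on distinct
variables. Set aside $4k$ variables and let $\alpha_j$ be zero on half of them
and one on the rest. Only Lemma~\ref{lem:pin} needs a new proof. For each
$c\in\{0,1\}$, choose $k$ variables of $\alpha^{-1}(c)$ on which $\beta$ has a
common value $g(c)$. As before, $g$ is a bijection preserving every relation,
so after replacing $\beta$ by $g^{-1}\circ\beta$ we may assume that $g$ is the
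identity. Suppose $\alpha(x)=c\ne\beta(x)$. The constraints on $x$ and the
chosen variables show that each relation is closed under changing one
coordinate from $c$ to $1-c$. Then each contains the constant tuple with value
$1-c$, a contradiction. Hence $\beta=\alpha$.
\end{remark}

\section{Upper bound}
\label{sec:upper}

\begin{theorem}[Main upper bound]
\label{thm:upper}
Given $0<\delta<1/2$ and a bound $\mu\ge1$ on the multiplicities during the
stream, a one-pass algorithm using $O_k(n^d\log^4(2n\mu/\delta))$ bits can, with
probability at least $1-\delta$, output an exact sparsifier with $O_k(n^d)$
constraints and decide $\CSP(\Gamma)$.
\end{theorem}

We derive this from a statement about arbitrary integer vectors. Given vectors
$b_1,\ldots,b_m$ and $S\subseteq[m]$, write $\spn(S)$ for the real span of
$\{b_i:i\in S\}$ and $P_S$ for the orthogonal projection onto $\spn(S)^\perp$.

\begin{theorem}[Row recovery]
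\label{thm:recovery}
Let $b_1,\ldots,b_m\in\Z^D$ be known, and let a stream maintain
$f\in\{0,\ldots,\mu\}^m$. Let $0<\gamma,\delta\le1$, and let $Q\ge2$ bound
$m,D,\mu,1/\gamma,1/\delta$ and the absolute values of the entries of the
$b_i$. Assume that each entry can be computed in $O(\log Q)$ space. There is a
one-pass algorithm using $O(D\log^4Q)$ bits that returns a set $S$ of at most
$D$ indices such that, with probability at least $1-\delta$, every index in $S$
is active and $\|P_Sb_i\|<\gamma$ for every active $i$. The time per update and
the decoding time are polynomial in $Q$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\phi(\alpha)\in\{0,1\}^D$ list the values at $\alpha$ of all multilinear
monomials of degree at most $d$, so that $n<D=O_k(n^d)$. Fix a capturing
polynomial of degree at most $d$ for each relation. For $C\in\U$, substitute
the variables of $C$ into the polynomial of its relation, reduce by $x^2=x$,
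and let $b_C\in\Z^D$ be the coefficient vector. Its entries are $O_k(1)$ and
computable in $O_k(\log 2n)$ space. The integer $\ip{b_C}{\phi(\alpha)}$ is zero
exactly when $\alpha$ satisfies $C$.

Apply Theorem~\ref{thm:recovery} with $\gamma=1/\sqrt D$ and
$Q=(2n\mu/\delta)^{O_k(1)}$, and suppose it succeeds. Every solution of the
instance satisfies $S$, since $S$ is active. If $\alpha$ satisfies $S$, then
$P_S\phi(\alpha)=\phi(\alpha)$, so for every active $C$,
\[
 |\ip{b_C}{\phi(\alpha)}|=|\ip{P_Sb_C}{\phi(\alpha)}|<\gamma\sqrt D=1 .
\]
This integer must be zero. Hence $S$ is an exact sparsifier. Trying all
assignments on $S$ decides satisfiability with $O_k(n)$ further bits.
\end{proof}

\subsection{Streaming row recovery}
\label{sec:recovery}

It remains to prove Theorem~\ref{thm:recovery}. The numbers of levels, rounds,
and repetitions are governed by
\[
 L=\lceil\log_2 2m\rceil,\qquad
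 K=\lceil800\ln(Q^{18})\rceil,\qquad
 J=\lceil1152\ln(2K(L+1)m/\delta)\rceil ,
\]
all of which are $O(\log Q)$.

\subsubsection{Algorithm}

\paragraph{Sketching.}
For each round $r\in[K]$, choose a pairwise independent uniform function
$h_r:[m]\to\{0,\ldots,2^L-1\}$ and $J$ four-wise independent uniform sign
functions $\zeta_{r,e}:[m]\to\{\pm1\}$, for $e\in[J]$. Different functions are
chosen independently. For $0\le\ell\le L$, the sample
$E_{r,\ell}=\{i:h_r(i)<2^{L-\ell}\}$ contains each index with probability
$2^{-\ell}$. During the stream, maintain all the vectors
\[
 w_{r,\ell,e}=\sum_{i\in E_{r,\ell}}\zeta_{r,e}(i)\,f_i\,b_i\ \in\Z^D .
\]
They are linear in $f$, so an update to $f_i$ adds $\pm b_i$ to some of them.

\paragraph{Decoding.}
Start with $S_0=\varnothing$. In round $r=1,\ldots,K$, put $P=P_{S_{r-1}}$,
initialize $S_r=S_{r-1}$, and do the following for every $\ell$ and every
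$i\in E_{r,\ell}$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Accept} $i$ if $\zeta_{r,e}(i)\ip{w_{r,\ell,e}}{Pb_i}>0$ for at
least $23J/24$ values of $e$.
\item If $i$ is accepted and $b_i\notin\spn(S_r)$, add $i$ to $S_r$.
\end{enumerate}
Return $S_K$. The chosen vectors are linearly independent, so $|S_K|\le D$.

\subsubsection{Correctness}

For a set $S\subseteq[m]$, define
\[
 a_i=f_iP_Sb_i,\qquad M=\sum_ia_ia_i^\top,\qquad
 \Psi(S)=\|M\|_F^2=\sum_{i,j}\ip{a_i}{a_j}^2 .
\]
If $\spn(S')\supseteq\spn(S)$, the matrix belonging to $S'$ is $P_{S'}MP_{S'}$.
In particular, $\Psi(S')\le\Psi(S)$. We say that $i$ \emph{dominates} a set $E$,
relative to $S$, if
\[
 i\in E,\qquad a_i\ne0,\qquad
 \sum_{j\in E\setminus\{i\}}\ip{a_i}{a_j}^2\le\|a_i\|^4/48 .
\]
A test in step (i) \emph{errs} if it accepts an inactive index, or rejects an
index that dominates $E_{r,\ell}$ relative to $S_{r-1}$.

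We state three lemmas, deduce the theorem, and then prove the lemmas.

\begin{lemma}[Testing]
\label{lem:test}
Given $h_r$ and the random choices of all earlier rounds, each test in round
$r$ errs with probability at most $\exp(-J/1152)$.
\end{lemma}

\begin{lemma}[Contraction]
\label{lem:contract}
Fix $S$, and let $E_0,\ldots,E_L$ be the random samples of one round. Let $S^+$
consist of $S$ and all indices that dominate some $E_\ell$ relative to $S$.
Then $\E\,\Psi(S^+)\le(1-1/800)\Psi(S)$.
\end{lemma}

\begin{lemma}[Space and time]
\label{lem:space}
The algorithm can be implemented in $O(D\log^4Q)$ bits, with update time and
decoding time polynomial in $Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
Let $\mathcal G_r$ be the event that no test errs in the first $r$ rounds. There
are at most $K(L+1)m$ tests, so $\Pr[\mathcal G_K]\ge1-\delta/2$ by
Lemma~\ref{lem:test}. On $\mathcal G_r$ we have
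$\spn(S_r)\supseteq\spn(S_{r-1}^+)$. Since $h_r$ is independent of the earlier
rounds, Lemma~\ref{lem:contract} gives
\[
 \E[\Psi(S_r)\one_{\mathcal G_r}]
 \le(1-1/800)\,\E[\Psi(S_{r-1})\one_{\mathcal G_{r-1}}].
\]
Initially $\Psi(\varnothing)\le(m\mu^2DQ^2)^2\le Q^{12}$. Therefore
$\E[\Psi(S_K)\one_{\mathcal G_K}]\le Q^{-6}\le\gamma^4\delta/2$. By Markov's
inequality, with probability at least $1-\delta$ both $\mathcal G_K$ and
$\Psi(S_K)<\gamma^4$ hold. Then $S_K$ contains only active indices. An active
$i$ has $f_i\ge1$, so $\|P_{S_K}b_i\|^4\le\Psi(S_K)<\gamma^4$.
Lemma~\ref{lem:space} supplies the resource bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Consider the test of $i\in E=E_{r,\ell}$, and one of its $J$ independent sign
functions $\zeta$. With $y_j=f_j\ip{b_j}{Pb_i}$, the quantity whose sign is
tested equals $y_i+\xi$, where
\[
 \xi=\zeta(i)\sum_{j\in E\setminus\{i\}}\zeta(j)y_j .
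\]
Put $v=\sum_{j\in E\setminus\{i\}}y_j^2$. Four-wise independence gives
$\E\xi=0$, $\E\xi^2=v$, and $\E\xi^4\le3v^2$.

Suppose $i$ dominates $E$. Since $f_iy_j=\ip{a_i}{a_j}$, we have $y_i>0$ and
$v\le y_i^2/48$. By Chebyshev's inequality, $\Pr[y_i+\xi>0]\ge47/48$.

Suppose instead that $i$ is inactive, so $y_i=0$. If $v=0$, the tested quantity
is zero. Otherwise H\"older's inequality, $\E\xi=0$, and Cauchy--Schwarz give
\[
 \frac v3\le\frac{(\E\xi^2)^3}{\E\xi^4}\le(\E|\xi|)^2
 =4\bigl(\E[\,|\xi|\,\one_{\xi<0}]\bigr)^2\le4v\Pr[\xi<0].
\]
Thus $\Pr[y_i+\xi>0]\le11/12$. In both cases the probability is at least $1/48$
away from the threshold $23/24$, on the correct side. Hoeffding's inequality
bounds the error by $\exp(-2J/48^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Write $\Psi=\Psi(S)$, and ignore the indices with $a_i=0$. For the others, set
\[
 \kappa_i=\frac{\sum_j\ip{a_i}{a_j}^2}{\|a_i\|^4}\ge1,\qquad
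 \ell_i=\min\{L,\lceil\log_2(96\kappa_i)\rceil\},\qquad
 \lambda_i=2^{\ell_i}\,\one[i\text{ dominates }E_{\ell_i}].
\]
Note that $\sum_i\kappa_i\|a_i\|^4=\Psi$. We claim that
\begin{equation}
\label{eq:moments}
 \E\lambda_i\ge\tfrac12,\qquad
 \E\lambda_i^2\le192\kappa_i,\qquad
 \E\lambda_i\lambda_j\le1\quad(i\ne j).
\end{equation}
The last two bounds follow from
$\lambda_i\le2^{\ell_i}\one[i\in E_{\ell_i}]$, from
$2^{\ell_i}\le192\kappa_i$, and from pairwise independence. For the first,
condition on $i\in E_{\ell_i}$. Every other index still lies in $E_{\ell_i}$
with probability $2^{-\ell_i}$. If $\ell_i=L$, then $i$ is alone in the sample
with probability at least $1-m2^{-L}\ge1/2$. Otherwise
$2^{\ell_i}\ge96\kappa_i$, so the sum in the definition of domination has
expectation at most $\|a_i\|^4/96$, and Markov's inequality applies. Either way
$i$ dominates with conditional probability at least $1/2$. This
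proves~\eqref{eq:moments}.

Let $\widetilde M=\sum_i\lambda_ia_ia_i^\top$. By~\eqref{eq:moments},
\begin{align*}
 \E\ip{M}{\widetilde M}
   &=\sum_{i,j}\E[\lambda_i]\,\ip{a_i}{a_j}^2\ge\Psi/2,\\
 \E\|\widetilde M\|_F^2
   &=\sum_{i,j}\E[\lambda_i\lambda_j]\,\ip{a_i}{a_j}^2
   \le\Psi+192\sum_i\kappa_i\|a_i\|^4=193\Psi .
\end{align*}
If $\lambda_i\ne0$, then $i\in S^+$ and $P_{S^+}a_i=0$. Hence
$P_{S^+}\widetilde M=0$, and for every $\theta>0$,
\[
 \E\,\Psi(S^+)=\E\|P_{S^+}(M-\theta\widetilde M)P_{S^+}\|_F^2
 \le\E\|M-\theta\widetilde M\|_F^2\le(1-\theta+193\theta^2)\Psi .
\]
Take $\theta=1/400$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:space}]
The $K(L+1)J$ sketch vectors have $D$ entries of $O(\log Q)$ bits each. We
obtain $h_r$ from a random affine function over $\mathbb F_{2^L}$, and
$\zeta_{r,e}$ from one bit of a random polynomial of degree at most three. Each
seed has $O(L)$ bits. Two lists of at most $D$ indices suffice for decoding.

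The projections are never stored. Both decoding steps only ask for the sign of
some $\ip{w}{P_Sb}$; step (ii) is the case $w=b$. If $B$ is the matrix whose
rows are the independent vectors indexed by $S$, then $\det(BB^\top)>0$, and by
the Schur complement formula
\[
 \det(BB^\top)\,\ip{w}{P_Sb}
 =\det\begin{pmatrix}BB^\top&Bb\\(Bw)^\top&w^\top b\end{pmatrix}.
\]
The matrix on the right has order at most $D+1$. Its entries are integers of
size $Q^{O(1)}$ that we recompute when needed, and its determinant has
$O(D\log Q)$ bits. Modulo a prime larger than $D+1$, matrix--vector products
give the traces of its first $D+1$ powers, and Newton's identities give the
determinant, using $O(D)$ stored residues. Chinese remaindering over
$O(D\log Q)$ successive such primes, one at a time, yields the exact value in
polynomial time and $O(D\log Q)$ bits.
\end{proof}

\section{Extension to Larger Domains}
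\label{sec:domains}

Theorem~\ref{thm:recovery} also gives the finite-domain upper bound
of~\cite{BSV26}. Suppose the domain is a fixed set of integers of absolute value
at most $\rho\ge1$, and each relation is captured on it by an integer polynomial
of degree at most $d\ge1$. Let $\phi$ list all $D=O(n^d)$ monomials of degree at
most $d$, including those with repeated variables. Then
$\|\phi(\alpha)\|\le\rho^d\sqrt D$, and the proof of Theorem~\ref{thm:upper}
goes through with $\gamma=1/(\rho^d\sqrt D)$. As in~\cite{BSV26}, for the
decision problem one may first pass to the core.

Lemma~\ref{lem:prefix} does not depend on the domain either. However,
Lemma~\ref{lem:selection} does: \cite{BSV26} gives a relation on three elements
for which its analogue fails. We do not obtain a matching lower bound beyond
the Boolean case.

\end{document}
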